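\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newtheorem*{notation}{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

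\subjclass[2020]{Primary 16S88; Secondary 16D60, 16N60, 22A22}
\keywords{Leavitt path algebra, prime ideal, primitive ideal, maximal tail, Effros--Hahn conjecture}
\title[Prime and primitive spectra over arbitrary rings]{Prime and primitive spectra of Leavitt path algebras over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime ideals and the primitive ideals of the Leavitt path algebra $L_R(E)$ are determined for every graph $E$ and every unital ring $R$. Apart from two conditions on $E$, the primitivity of $L_R(E)$ is equivalent to that of one of the rings $R$, $R[x,x^{-1}]$, $R\langle X\rangle$ and $\MM_{2^\infty}(R)$, which is selected by the graph. As an application, Exel's Effros--Hahn conjecture for ample groupoid algebras is disproved over every nonzero commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

Leavitt path algebras were defined in \cite{AA,AMP} as algebraic companions of graph C*-algebras. The coefficients were first taken in a field, and later in a commutative ring \cite{T2}, but the definition makes sense over any unital ring $R$. Noncommutative coefficients arise even when one only cares about algebras over a field $K$: for a group $G$, the ring $L_{KG}(E)$ is the $K$-algebra of the product of $G$ with the groupoid of $E$.

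Over a field, the prime and primitive ideals are well understood. For a countable row-finite graph, Aranda Pino, Pardo and Siles Molina \cite{APS} parametrized $\Spec(L_K(E))$ by maximal tails and prime ideals of $K[x,x^{-1}]$. They also proved that $L_K(E)$ is primitive precisely when $E$ satisfies Conditions (L) and (MT3). For arbitrary graphs, Abrams, Bell and Rangaswamy \cite{ABR} showed that the Countable Separation Property has to be added to this criterion, and Rangaswamy \cite{R} listed all the prime and primitive ideals.

Less is known for other coefficients. The prime rings $L_R(E)$ were characterized in \cite{LLOW}. For commutative $R$, Rigby and van den Hove \cite{RH} described the lattice of ideals and gave necessary conditions for an ideal to be prime. It was asserted in \cite[Theorem 6.7 of arXiv version 2]{La} that $L_R(E)$, with $R$ commutative, can be primitive only if $R$ is a field. Nguyen \cite{N} has recently refuted this: the Leavitt algebra $L_R(1,2)$ is primitive for every Goldman domain $R$, that is, whenever the field of fractions of $R$ is obtained by inverting one element. The same paper treats finite strongly aperiodic graphs, also of higher rank, over commutative rings. It finds their prime ideals, and those primitive ideals which are induced from simple isotropy modules. The whole primitive spectrum is obtained there only for special coefficient rings.

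Our purpose is to find both spectra with no restriction on the graph or on the ring. The prime ideals (Theorem \ref{spec}) follow the pattern of \cite{APS,R}. The primitive ones do not, and they are the main subject of the paper. The graphs satisfying Condition (MT3) fall into four types, and to each type we attach a test ring:
\begin{center}
\smallskip
\begin{tabular}{cll}
type & the graph has & test ring\\ \hline
(A) & a line point & $R$\\
(B) & a cycle without exits & $R[x,x^{-1}]$\\
(C) & a vertex, reached from every vertex, whose set $X$ of & $R\langle X\rangle$\\
    & closed simple paths has at least two elements & \\
(D) & none of the above & $\MM_{2^\infty}(R)$
\end{tabular}
\smallskip
\end{center}
Here $R\langle X\rangle$ is the free $R$-ring and $\MM_{2^\infty}(R)=\varinjlim \MM_{2^n}(R)$. Theorem \ref{primitive} says that $L_R(E)$ is primitive if and only if $E$ satisfies Condition (MT3) and the Countable Separation Property, and its test ring is primitive. No two of the four tests are equivalent. The list of all primitive ideals is then given in Theorem \ref{prim}, and it is completely explicit when $R$ is commutative. For instance, $L_R(1,2)$ is primitive exactly when $R$ is a domain whose field of fractions is a countably generated $R$-module. Thus $L_\Z(1,2)$ is primitive, while $L_{K[t]}(1,2)$ is primitive if and only if $K$ is countable.

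A second motivation comes from groupoids. Exel conjectured in 2014 that every primitive ideal of the algebra of an ample groupoid is the annihilator of a module induced from a \emph{simple} module over an isotropy group; see \cite{S2}. Steinberg \cite{S2} proved that such an ideal is always the annihilator of some induced module, and he confirmed the conjecture when the isotropy group rings are left max rings. We show that the conjecture is false. In fact, a single second countable, Hausdorff, minimal and amenable groupoid violates it over every nonzero commutative ring (Theorem \ref{exel}).

Two of the ideas that we use are borrowed. Formanek \cite{F} proved primitivity by producing a proper one-sided ideal comaximal with all nonzero ideals. This method shows that free rings over countable domains are primitive \cite[\S 11]{Lam}, and it was brought to Leavitt path algebras in \cite{ABR}. The passage from modules over the algebra of ghost paths to modules over a Leavitt path algebra is also known; see \cite{AB,Ph}.

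Section 1 fixes the notation and collects three standard lemmas. The prime spectrum is computed in Section 2. Section 3 contains the characterization of primitivity. In Section 4 we deduce the primitive spectrum, and we also complete its description for the higher-rank graphs of the main theorem of \cite{N}; other higher-rank graphs are not considered. Section 5 deals with Exel's conjecture.

\section{Preliminaries}

Throughout, $E=(E^0,E^1,r,s)$ is a graph with $E^0\neq\emptyset$, of arbitrary cardinality, and $R$ is a nonzero unital ring. Modules are left modules, and primitive means left primitive.

A vertex is \emph{regular} if it emits a finite nonzero number of edges. Paths are finite unless otherwise stated, and vertices are paths of length $0$. Two paths are \emph{comparable} if one is an initial segment of the other. We write $v\ge w$, and say that $v$ \emph{connects to} $w$, if there is a path from $v$ to $w$, and we put $T(v)=\{w\mid v\ge w\}$. A \emph{closed simple path} based at $v$ is a path of positive length from $v$ to $v$ which meets $v$ only at its ends. A \emph{cycle} is a closed path of positive length whose edges have distinct sources. An \emph{exit} for a path $e_1\dots e_n$ is an edge $e$ with $s(e)=s(e_i)$ and $e\neq e_i$ for some $i$. We consider three conditions on $E$.
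\begin{itemize}
\item[(L)] Every cycle has an exit.
\item[(MT3)] For all $v,w\in E^0$ there is $u\in E^0$ with $v\ge u$ and $w\ge u$.
\item[(CSP)] There is a countable set $U\subseteq E^0$ such that every vertex connects to a vertex in $U$.
\end{itemize}
The last one is the Countable Separation Property of \cite{ABR}.

The ring $L_\Z(E)$ is generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}r(e),
\]
and to $v=\sum_{s(e)=v}ee^*$ for every regular vertex $v$. The \emph{Leavitt path algebra} over $R$ is $L=L_R(E)=R\otimes_\Z L_\Z(E)$. The graph with one vertex and two loops gives $L_R(1,2)$.

We use the following facts without comment. The ring $L$ has local units. It is spanned over $R$ by the \emph{monomials} $\alpha\beta^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$, and it is $\Z$-graded by $|\alpha|-|\beta|$. We have $\alpha^*\beta=0$ unless $\alpha$ and $\beta$ are comparable. For $w\in E^0$, the ideal $LwL$ is spanned by the monomials with $w\ge r(\alpha)$. For an ideal $I$ of $R$, the set $IL$ is an ideal of $L$, and $L/IL\cong L_{R/I}(E)$. Every ideal of $L$, and every $L$-module $V$ with $LV=V$, is an $R$-module on which the monomials act $R$-linearly.

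Let $\partial E$ consist of the infinite paths together with the finite paths whose range is not regular. For an $R$-module $N$, the set $N^{\partial E}$ of all functions $\partial E\to N$ is an $L$-module under
\begin{equation}\label{action}
\begin{split}
(\alpha f)(p)&=f(p')\ \text{ if }p=\alpha p',\\
(\alpha^*f)(p)&=f(\alpha p)\ \text{ if }s(p)=r(\alpha),
\end{split}
\end{equation}
the values being $0$ in all other cases. Every vertex $v$ is the source of an element of $\partial E$, so $av\ne0$ for $0\neq a\in R$. Using the grading, it follows that the paths are linearly independent over $R$, and that so are the ghost paths $\alpha^*$.

The first lemma is Formanek's criterion \cite{F}, stated for modules. For the second one compare \cite{LRS}, and for the third one \cite{AAS,T2}.

\begin{lemma}\label{criterion}
Let $A$ be a nonzero ring, and let $f$ be a nonzero element of an $A$-module. If $f\in Jf$ for every nonzero ideal $J$ of $A$, then $A$ is primitive.
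\end{lemma}
\begin{proof}
We have $f\in Af$. Choose a submodule of $Af$ which is maximal among those not containing $f$. The quotient is simple, and no nonzero ideal annihilates the image of $f$.
\end{proof}

\begin{lemma}\label{corner}
Let $\eps$ be a nonzero idempotent in a ring $A$ with local units. Then $P\mapsto\eps P\eps$ is a bijection from the prime ideals of $A$ not containing $\eps$ onto $\Spec(\eps A\eps)$, with inverse $\PP\mapsto\{z\in A\mid \eps AzA\eps\subseteq\PP\}$. Moreover, $P$ is primitive if and only if $\eps P\eps$ is.
\end{lemma}
\begin{proof}
If $P$ is prime and $\eps\notin P$, then the corner $\eps A\eps/\eps P\eps$ of $A/P$ is prime, and $\eps AzA\eps\subseteq P$ forces $z\in P$. Conversely, let $\PP$ be prime and let $P$ be given by the formula. Then $\eps P\eps=\PP$. If $J_1J_2\subseteq P$ for ideals $J_1,J_2$, then $\eps J_i\eps\subseteq\PP$ for some $i$, so $J_i\subseteq P$.

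For the last claim we may assume $P=0$. If $V$ is a faithful simple $A$-module, then $\eps V$ is a faithful simple $\eps A\eps$-module. If $V$ is a faithful simple $\eps A\eps$-module and $0\neq y\in V$, then Lemma \ref{criterion} applies to $\eps\otimes y\in A\eps\otimes_{\eps A\eps}V$, because $\eps J\eps\ne0$ for every nonzero ideal $J$.
\end{proof}

\begin{lemma}\label{reduction}
Let $0\ne z\in L_R(E)$. There are paths $\mu,\nu$ with a common range $w$ such that $\mu^*z\nu=aw+\sum_ja_j\beta_j$, where $a,a_j\in R$, $a\ne0$, and the $\beta_j$ are closed paths of positive length based at $w$. If $E$ satisfies Condition {\rm (L)}, then we can arrange that $\mu^*z\nu=aw$.
\end{lemma}
\begin{proof}
We first find $\nu$ such that $z\nu$ is a nonzero combination of paths, by induction on the greatest length of a ghost path in an expression for $z$. We may assume that $z=zv$ for a vertex $v$. Write $z=y+\sum_{i=1}^kz_ie_i^*$, where $y=yv$ is a combination of paths, the $e_i\in s^{-1}(v)$ are distinct, and the $z_i=z_ir(e_i)$ involve shorter ghost paths. If $k=0$ we are done. If some $ze_i=ye_i+z_i$ is nonzero, the induction hypothesis applies. Otherwise $z=z(v-\sum e_ie_i^*)=y(v-\sum e_ie_i^*)$. Then $y\ne0$ and $v$ emits a further edge $e$, so that $ze=ye\ne0$. Taking for $\mu$ a shortest path occurring in $z\nu$ proves the first claim.

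Assume Condition (L), and that some $\beta_1$ occurs. Then $\beta_1$ has an exit, so there is a path $\delta$ starting at $w$ which is incomparable with $\beta_1$. The paths $\beta_1^n\delta$, $n\geq 0$, are pairwise incomparable. Hence one of them, say $\tau$, is an initial segment of none of the finitely many infinite paths $\beta_j\beta_j\cdots$. Then $\tau^*\beta_j\tau=0$ for all $j$, and $(\mu\tau)^*z\nu\tau=a\,r(\tau)$.
\end{proof}

\section{The prime spectrum correspondence}

In this section every prime ideal of $L_R(E)$ is traced back to a prime ideal of $R$ or of $R[x,x^{-1}]$. We begin with the zero ideal, where the answer is known.

\begin{proposition}[{\cite[Theorem 14.12]{LLOW}}]\label{prime}
The ring $L_R(E)$ is prime if and only if $R$ is prime and $E$ satisfies Condition {\rm (MT3)}.
\end{proposition}
\begin{proof}
Necessity follows from $(IL)(I'L)=II'L$ and from the fact that $vLw=0$ when $T(v)\cap T(w)=\emptyset$. Conversely, let $J_1,J_2$ be nonzero ideals. By Lemma \ref{reduction} and (MT3), there are a vertex $u$ and elements $z_i\in J_i$ such that $z_i$ is the sum of $a_iu\ne0$ and of terms of positive degree. If $a_1ba_2\neq0$, then $z_1bz_2\ne0$.
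\end{proof}

We recall the quotient graphs. A set $H\subseteq E^0$ is \emph{hereditary} if $T(v)\subseteq H$ for all $v\in H$. It is \emph{saturated} if it contains every regular vertex all of whose edges end in $H$. Let $H\neq E^0$ have both properties and put $M=E^0\setminus H$. Let $B_H$ be the set of infinite emitters which emit a finite nonzero number of edges into $M$. For $v\in B_H$ put
\[
v^H=v-\sum_{s(e)=v,\ r(e)\in M}ee^*.
\]
For $S\subseteq B_H$, let $I(H,S)$ be the ideal generated by $H\cup\{v^H\mid v\in S\}$. The graph $F=E/(H,S)$ has vertices $M\cup\{v'\mid v\in B_H\setminus S\}$ and edges $r^{-1}(M)\cup\{e'\mid r(e)\in B_H\setminus S\}$, with $s(e')=s(e)$ and $r(e')=r(e)'$. There is an isomorphism
\begin{equation}\label{quotient}
L_R(E)/I(H,S)\cong L_R(F),\qquad v\mapsto v+v',\quad e\mapsto e+e',
\end{equation}
where symbols that do not belong to $F$ are read as $0$; see \cite[Theorem 5.7]{T1} and \cite[Theorem 3.10]{La}. Its inverse is $v\mapsto v-\hat v$, $v'\mapsto\hat v$, $e\mapsto e-e\,\widehat{r(e)}$, $e'\mapsto e\,\widehat{r(e)}$, where $\hat v=v^H$ for $v\in B_H\setminus S$ and $\hat v=0$ otherwise. Both maps are extended to ghost edges by applying $*$. The verification of the relations is independent of the coefficients and of the cardinality of $E$.

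\begin{definitions}
With $H$ and $M$ as above, put $E_M=E/(H,B_H)$. This is the graph with vertices $M$ and edges $r^{-1}(M)$. The set $M$ is a \emph{maximal tail} if $E_M$ satisfies (MT3). As in \cite{APS}, we write $\cM_\gamma(E)$ for the set of maximal tails $M$ such that $E_M$ satisfies (L), and $\cM_\tau(E)$ for the set of the remaining ones. Following \cite{BHRS}, we call $u$ a \emph{breaking vertex} if it is an infinite emitter and the number of edges $e\in s^{-1}(u)$ with $r(e)\ge u$ is finite and nonzero. These vertices form the set $\BV(E)$.
\end{definitions}

If $u\in\BV(E)$, then $H=\{w\mid w\not\ge u\}$ is hereditary and saturated, and $u\in B_H$. We put $E_u=E/(H,B_H\setminus\{u\})$. Since $u$ lies on a cycle, every vertex of $E_u$ connects to the sink $u'$. Hence $E_u$ satisfies (MT3), (L) and (CSP).

\begin{lemma}\label{pairs}
If $E/(H,S)$ satisfies {\rm (MT3)}, then either $S=B_H$ and $E^0\setminus H$ is a maximal tail, or $(H,S)$ is the pair attached to a unique $u\in\BV(E)$.
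\end{lemma}
\begin{proof}
Suppose that $u\in B_H\setminus S$. As $u'$ is a sink, every vertex of $E/(H,S)$ connects to it. Therefore $B_H\setminus S=\{u\}$ and $E^0\setminus H=\{w\mid w\ge u\}$. Now $u\in B_H$ says that $u\in\BV(E)$.
\end{proof}

\begin{notation}
For $\xi\in\cM_\gamma(E)\sqcup\BV(E)$ and $\p\in\Spec(R)$, let $P(\xi,\p)$ be the kernel of $L_R(E)\to L_{R/\p}(E_\xi)$. Thus $P(\xi,\p)=I(H,S)+\p L$, where $(H,S)$ is the pair attached to $\xi$.

For $M\in\cM_\tau(E)$, the graph $E_M$ has a cycle $c$ without exits. By (MT3) every vertex of $E_M$ connects to $c$, so $c$ is unique up to rotation. Fix its base $v$. Then $cc^*=c^*c=v$, and $c\mapsto x$ identifies $vL_R(E_M)v$ with $R[x,x^{-1}]$. For $\PP\in\Spec(R[x,x^{-1}])$, let $P(M,\PP)$ be the inverse image in $L_R(E)$ of the prime ideal of $L_R(E_M)$ which corresponds to $\PP$ under Lemma \ref{corner}.
\end{notation}

\begin{theorem}\label{spec}
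Let $E$ be a graph and $R$ a unital ring. The ideals $P(\xi,\p)$ and $P(M,\PP)$ define a bijection between $\Spec(L_R(E))$ and
\[
\big((\cM_\gamma(E)\sqcup\BV(E))\times\Spec(R)\big)\ \sqcup\ \big(\cM_\tau(E)\times\Spec(R[x,x^{-1}])\big).
\]
\end{theorem}
\begin{proof}
These ideals are prime by Proposition \ref{prime} and Lemma \ref{corner}. To any prime ideal $P$ we attach
\[
H=P\cap E^0,\qquad S=\{v\in B_H\mid v^H\in P\},\qquad \p=\{a\in R\mid aL\subseteq P\}.
\]
The set $H$ is hereditary and saturated, $H\ne E^0$, and $\p$ is a prime ideal of $R$. For $P=P(\xi,\p)$ these data recover $\xi$ and $\p$, since nonzero multiples of vertices are nonzero in $L_{R/\p}(E_\xi)$. For $P=P(M,\PP)$ we get $H=E^0\setminus M$ and $S=B_H$, since every vertex of $M$ connects to $v$ and $v\notin P$. Lemma \ref{corner} then recovers $\PP$. So the correspondence is injective.

Now let $P$ be any prime ideal, and let $F=E/(H,S)$. Then $P$ is the inverse image of a prime ideal $\overline P$ of $L_{R/\p}(F)$. Each vertex of $F$ is the image of an element $z\notin P$ of the form $v$, $v^H$ or $v-v^H$. For the last form, note that $e^*(v-v^H)e=r(e)\notin P$ for some edge $e$. If $a\in R$ and $az\in P$, then
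\[
(RaR\,L)(LzL)\subseteq L(az)L\subseteq P,
\]
because $z$ commutes with $R$; hence $a\in\p$. Thus $\overline P$ contains no nonzero multiple of a vertex. In particular $vL_{R/\p}(F)w\not\subseteq\overline P$ for all $v,w\in F^0$, so $F$ satisfies (MT3) and Lemma \ref{pairs} applies.

If $F$ satisfies (L), then $\overline P=0$ by Lemma \ref{reduction}, and $P=P(\xi,\p)$ for some $\xi$. Otherwise $F=E_M$ with $M\in\cM_\tau(E)$. The image of $P$ in $L_R(E_M)$ is then a prime ideal containing no vertex, and $P=P(M,\PP)$ for some $\PP$ by Lemma \ref{corner}.
\end{proof}

\section{Primitive Leavitt path algebras}

A vertex $v$ is \emph{terminal} if every vertex connects to it. It is a \emph{line point} if no vertex of $T(v)$ emits more than one edge or lies on a cycle. Sinks are line points.

\begin{lemma}\label{types}
A graph $E$ satisfying {\rm (MT3)} is of exactly one of the following types.
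\begin{enumerate}[{\rm (A)}]
\item $E$ has a line point.
\item $E$ has a cycle without exits.
\item Some terminal vertex is the base of at least two closed simple paths.
\item $E$ has neither line points nor terminal vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be terminal and let $X$ be the set of closed simple paths based at $v$. Every path starting at $v$ is an initial segment of a product of elements of $X$. So $v$ is a sink if $X=\emptyset$, and $c$ is a cycle without exits if $X=\{c\}$. Hence at least one case occurs.

In type (B) the terminal vertices are exactly the vertices of the cycle, and each is the base of only one closed simple path. In types (B) and (C) every vertex connects to a cycle, so there are no line points. Therefore the cases are mutually exclusive.
\end{proof}

In type (C) we keep the notation $v$ and $X$, and we put $\kappa(E)=\max(|X|,\aleph_0)$. This is the number of paths starting at $v$. It is also the maximum of $\aleph_0$ and the number of edges emitted by terminal vertices. In particular, $\kappa(E)=\aleph_0$ if $E$ is countable or row-finite.

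\begin{definitions}
The \emph{test ring} $R_E$ is $R$, $R[x,x^{-1}]$, $R\langle X\rangle$ or $\MM_{2^\infty}(R)$, according as $E$ is of type (A), (B), (C) or (D). The variables in $X$ commute with $R$, and $\MM_{2^\infty}(R)$ is the direct limit of the rings $\MM_{2^n}(R)$ under the unital diagonal embeddings.

Let $\kappa$ be an infinite cardinal. We call $R$ \emph{$\kappa$-primitive} if there are an $R$-module $N$, an element $0\ne n_0\in N$, and a set $\Phi$ of at most $\kappa$ endomorphisms of $N$, such that
\[
n_0\in\sum_{\phi\in\Phi}I\phi(n_0)\quad\text{for every nonzero ideal $I$ of $R$.}
\]

We call $R$ \emph{sequentially primitive} if there are nonzero finitely generated $R$-modules $N_0,N_1,\dots$ with two properties. First, each $N_{i+1}$ is a quotient of a finite direct sum of copies of $N_i$. Second, for every nonzero ideal $I$ of $R$ we have $IN_i=N_i$ for some $i$, and hence for all larger $i$.
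\end{definitions}

We first extend the necessity of (CSP), proved over fields in \cite{ABR}, to arbitrary coefficients.

\begin{lemma}\label{csp}
If $L_R(E)$ is primitive, then $E$ satisfies {\rm (CSP)}.
\end{lemma}
\begin{proof}
Let $V$ be a faithful simple module, and choose $v\in E^0$ and $0\ne m\in vV$. For every $w\in E^0$ and $0\neq m'\in V$ we have $LwLm'=V$.

Suppose that for some path $\beta$ the element $m'=\beta^*m$ is nonzero and is annihilated by all the ghost edges. Given $w$, some monomial $\alpha\delta^*$ with $w\ge r(\delta)$ does not annihilate $m'$. Then $\delta$ is the vertex $r(\beta)$. Thus every vertex connects to $r(\beta)$.

Otherwise there is an infinite path $e_1e_2\cdots$ with $(e_1\dots e_n)^*m\ne0$ for all $n$. Given $w$, write $m=\sum a_j\alpha_j\beta_j^*m$ with $w\ge r(\alpha_j)$. Applying $(e_1\dots e_n)^*$ for large $n$, we see that some $\alpha_j$ is an initial segment of $e_1e_2\cdots$. So every vertex connects to a vertex of this infinite path.
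\end{proof}

The next two propositions treat the types in which new phenomena occur.

\begin{proposition}\label{typeC}
Let $E$ be of type {\rm (C)} and let $\kappa=\kappa(E)$. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $L_R(E)$ is primitive.
\item $R\langle X\rangle$ is primitive.
\item $R$ is $\kappa$-primitive.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (iii). Let $N$ be a faithful simple module and let $0\ne n_0\in vN$. For a nonzero ideal $I$ of $R$ we have $n_0\in ILn_0$, and so $n_0\in I(vLv)n_0$. Take for $\Phi$ the monomials in $vLv$, of which there are at most $\kappa$.

(ii) $\Rightarrow$ (iii). Argue in the same way, taking for $\Phi$ the words in $X$.

(iii) $\Rightarrow$ (i) and (ii). Let $N,n_0,\Phi$ be as in the definition. The closed paths based at $v$, including $v$ itself, form a free monoid $W$ on $X$, and $|W|=\kappa$. The $R$-span $A$ of $\{\nu^*\mid\nu\in W\}$ is therefore a subring of $vLv$ isomorphic to $R\langle X\rangle$.

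Fix $c\in X$ and let $q=ccc\cdots$. Distinct elements of $X$ are incomparable. Hence the $\kappa$ paths $c^id$, with $i\ge0$ and $d\in X\setminus\{c\}$, are pairwise incomparable, and none of them is an initial segment of $q$. Choose distinct paths $\gamma_{\phi,\nu}$ among them, indexed by $(\phi,\nu)\in\Phi\times W$. Call $\gamma_{\phi,\nu}\nu$ a \emph{block} with label $\phi$. An infinite path has at most one expression $b_1\cdots b_kq$ in which $k\ge0$ and the $b_i$ are blocks. So for $n\in N$ we can define $f_n\in N^{\partial E}$ by
\[
f_n(b_1\cdots b_kq)=\phi_k\cdots\phi_1(n),\qquad\text{where $\phi_i$ is the label of $b_i$,}
\]
and by $f_n(p)=0$ for all other $p$. The map $n\mapsto f_n$ is $R$-linear. Also $vf_n=f_n$ and $f_n(q)=n$. We claim that
\begin{equation}\label{key}
\gamma_{\phi,\nu}^*f_n=\nu f_{\phi(n)}.
\end{equation}
Indeed, if $\gamma_{\phi,\nu}p=b_1\cdots b_kq$, then $k\ge1$ and $b_1=\gamma_{\phi,\nu}\nu$. Thus both sides of \eqref{key} vanish except at the paths $p=\nu b_2\cdots b_kq$, where both take the value $\phi_k\cdots\phi_2\phi(n)$.

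Let $J$ be a nonzero ideal of $A$ and let $0\ne z\in J$. Since $E$ satisfies (L), Lemma \ref{reduction} gives $\mu^*z\nu=aw\neq0$. Both $\mu$ and $\nu$ start at $v$. Prolonging them by a path from $w$ to $v$, we may assume that $\mu,\nu\in W$ and $w=v$. For $b,b'\in R$ and $\phi\in\Phi$, equation \eqref{key} gives
\[
bab'f_{\phi(n_0)}=\mu^*bzb'\nu f_{\phi(n_0)}=(\mu^*bzb'\gamma_{\phi,\nu}^*)f_{n_0}\in Jf_{n_0}.
\]
Since $n_0\in\sum_\phi RaR\,\phi(n_0)$, it follows that $f_{n_0}\in Jf_{n_0}$. By Lemma \ref{criterion}, $A$ is primitive.

Finally, a nonzero ideal $J$ of $L$ contains a nonzero multiple of a vertex, and hence one of $v$. So $J\cap A\ne0$ and $f_{n_0}\in Jf_{n_0}$. Therefore $L$ is primitive as well.
\end{proof}

\begin{proposition}\label{typeD}
Let $E$ be of type {\rm (D)} and satisfy {\rm (CSP)}. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $L_R(E)$ is primitive.
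\item $\MM_{2^\infty}(R)$ is primitive.
\item $R$ is sequentially primitive.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u_0,u_1,\dots$ be vertices such that every vertex connects to one of them.

(i) $\Rightarrow$ (iii). Using (MT3), choose $w_0\ge w_1\ge\cdots$ with $u_i\ge w_i$, and put $H_i=T(w_i)$. These hereditary sets decrease. Their intersection is empty, since a vertex in it would be terminal.

Let $V$ be a faithful simple module and let $0\neq m=vm\in V$, where $v\in E^0$. Let $\Delta_i$ be the set of paths starting at $v$ whose last vertex, and no earlier one, lies in $H_i$. These paths are pairwise incomparable. From $m\in vLw_iLm$ we get $m\in\sum_{\gamma\in\Delta_i}\gamma V$. Hence $\gamma^*m=0$ for all but finitely many $\gamma\in\Delta_i$, and $m=\sum_{\gamma\in\Delta_i}\gamma\gamma^*m$. So
\[
N_i=\sum_{\gamma\in\Delta_i}R\gamma^*m
\]
is a nonzero finitely generated $R$-module.

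Consider the paths $\delta$ whose last vertex, and no earlier one, lies in $H_{i+1}$. The elements of $\Delta_{i+1}$ are exactly the products $\gamma\delta$ with $\gamma\in\Delta_i$ and $r(\gamma)=s(\delta)$. Therefore each $\delta^*$ is an $R$-linear map $N_i\to N_{i+1}$, and the images of finitely many of these maps span $N_{i+1}$.

Let $I$ be a nonzero ideal of $R$. Write $m=\sum_ja_j\alpha_j\beta_j^*m$ with $a_j\in I$ and $s(\alpha_j)=s(\beta_j)=v$. Choose $i$ so large that $H_i$ contains no vertex of any $\alpha_j$ or $\beta_j$. If $\gamma\in\Delta_i$ and $\gamma^*\alpha_j\ne0$, then $\gamma=\alpha_j\delta$ for a path $\delta$. In that case $\gamma^*\alpha_j\beta_j^*=(\beta_j\delta)^*$ and $\beta_j\delta\in\Delta_i$. It follows that $\gamma^*m\in IN_i$ for all $\gamma\in\Delta_i$, that is, $IN_i=N_i$.

(iii) $\Rightarrow$ (i). Let $(N_i)$ be as in the definition. By inserting one more term we may assume that $N_0=R$. Choose $R$-linear maps $\phi_{ij}:N_i\to N_{i+1}$, $1\le j\le k_i$, whose images span $N_{i+1}$.

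As $E$ has no line points and no cycles without exits, every vertex connects to a vertex which emits two edges. By (MT3), every vertex is then the source of two incomparable paths with a common range. Iterating, it is the source of arbitrarily many pairwise incomparable paths with a common range. So we can choose recursively vertices $w_i$ with $u_i\ge w_{i+1}$, and pairwise incomparable paths $\gamma_{i1},\dots,\gamma_{ik_i}$ from $w_i$ to $w_{i+1}$.

Put $V_i=Lw_i\otimes_RN_i$ and define $L$-linear maps
\[
V_i\to V_{i+1},\qquad z\otimes n\mapsto\sum_jz\gamma_{ij}\otimes\phi_{ij}(n).
\]
The image of $w_0\otimes1\in V_0$ in $V_i$ has the form
\[
f_i=\sum_{\gamma\in\Delta_i}\gamma\otimes n_\gamma .
\]
Here $\Delta_i$ is now the finite set of products $\gamma_{0j_0}\cdots\gamma_{i-1,j_{i-1}}$, which are pairwise incomparable, and the elements $n_\gamma$ generate $N_i$. We have $\gamma^*f_i=w_i\otimes n_\gamma$. Moreover $w_i\otimes n\ne0$ whenever $n\neq0$, as one sees from the map $V_i\to N_i^{\partial E}$ which sends $z\otimes n$ to $z$ applied to the constant function $n$. Hence every $f_i$ is nonzero, and the $f_i$ define a nonzero element $f$ of $\varinjlim V_i$.

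Let $J$ be a nonzero ideal of $L$. By Lemma \ref{reduction}, $J$ contains $Iw$ for a nonzero ideal $I$ of $R$ and a vertex $w$. For large $i$ we have both $w\ge w_i$ and $IN_i=N_i$. Write $n_\gamma=\sum_{\delta\in\Delta_i}a_{\gamma\delta}n_\delta$ with $a_{\gamma\delta}\in I$. Then $z=\sum a_{\gamma\delta}\gamma\delta^*$ lies in $J$, and $zf_i=f_i$. Thus $f\in Jf$, and Lemma \ref{criterion} applies.

(ii) $\Leftrightarrow$ (iii). Let $F$ have vertices $v_0,v_1,\dots$ and two edges from each $v_i$ to $v_{i+1}$. This graph is countable and of type (D), and $v_0L_R(F)v_0\cong\MM_{2^\infty}(R)$. If this corner is primitive, then $R$ is prime, and so is $L_R(F)$. By Lemma \ref{corner}, (ii) is therefore equivalent to the primitivity of $L_R(F)$. That is equivalent to (iii), by what we have just proved.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{primitive}
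Let $E$ be a graph and $R$ a unital ring. Then $L_R(E)$ is primitive if and only if $E$ satisfies {\rm (MT3)} and {\rm (CSP)} and the test ring $R_E$ is primitive.
\end{theorem}
\begin{proof}
If $L_R(E)$ is primitive, then $R$ is prime and $E$ satisfies (MT3) and (CSP), by Proposition \ref{prime} and Lemma \ref{csp}. If $R_E$ is primitive, then $R$ is again prime. So we may assume that $L_R(E)$ is prime and that $E$ satisfies (CSP).

In type (A), let $v$ be a line point. Two paths from $v$ with the same range are equal, and $\alpha\alpha^*=v$ for every path $\alpha$ from $v$. Hence $vLv\cong R$. In type (B), $vLv\cong R[x,x^{-1}]$ for a vertex $v$ on the cycle. In both cases Lemma \ref{corner} gives the result. Types (C) and (D) are Propositions \ref{typeC} and \ref{typeD}.
\end{proof}

\begin{corollary}\label{commutative}
Let $R$ be commutative. Then $L_R(E)$ is primitive if and only if $E$ satisfies {\rm (L)}, {\rm (MT3)} and {\rm (CSP)}, and one of the following holds:
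\begin{enumerate}[{\rm (i)}]
\item $R$ is a field;
\item $E$ is of type {\rm (C)}, and $R$ is a domain whose field of fractions $Q$ is generated by at most $\kappa(E)$ elements as an $R$-module.
\end{enumerate}
\end{corollary}
\begin{proof}
A commutative ring is primitive exactly when it is a field, and $R[x,x^{-1}]$ is never a field. This settles types (A) and (B).

In type (C), let $V$ be a faithful simple $R\langle X\rangle$-module. The nonzero elements of $R$ are central, so they act bijectively on $V$. Hence $R$ is a domain and $V$ is a $Q$-vector space. As an $R$-module, $V$ is generated by at most $\kappa(E)$ elements, and so is its quotient $Q$. Conversely, assume (ii). Take $N=Q$ and $n_0=1$, and let $\Phi$ consist of the multiplications by the generators. Since $IQ=Q$ for every nonzero ideal $I$, the ring $R$ is $\kappa(E)$-primitive.

In type (D), a field is clearly sequentially primitive. Conversely, let $(N_i)$ be as in the definition and let $0\ne a\in R$. Then $aN_i=N_i$ for some $i$. By Nakayama's lemma, some element $1-ab$ annihilates $N_i$, and hence every $N_j$ with $j\ge i$. This forces $1-ab=0$.
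\end{proof}

One may wonder whether $\MM_{2^\infty}(R)$ is needed at all, since primitivity passes between $R$ and $\MM_n(R)$ in both directions. The next example shows that it is. We iterate the idealizer $K+xA_1(K)$ in the Weyl algebra, a ring that goes back to Robson \cite{Ro}.

\begin{example}\label{weyl}
\emph{There is a domain $R$ which is not primitive, although $\MM_{2^\infty}(R)$ is.}

Let $D_0=K$ be a field. For $n\geq 1$, let $A_n$ be the first Weyl algebra over the division ring $D_{n-1}$. Its generators $x_n,y_n$ commute with $D_{n-1}$ and satisfy $y_nx_n-x_ny_n=1$. It is a noetherian domain; let $D_n$ be its division ring of fractions. The right ideal $J_n=x_nA_n$ is a $D_{n-1}$-bimodule, and $J_n\cap D_{n-1}=0$. Inside $\bigcup D_n$ put
\[
I_n=\sum_{j\ge n}J_j,\qquad R=K+I_1.
\]
Since $J_iJ_j+J_jJ_i\subseteq J_j$ for $i\le j$, the set $R$ is a subring and the $I_n$ are ideals of it. We have $1\notin I_1$, because $J_n\cap D_{n-1}=0$ for all $n$. So $R$ is not a division ring. If $0\ne a\in R\cap D_n$, then $I_{n+1}=I_{n+1}a^{-1}a\subseteq Ra$. Thus every nonzero left ideal contains some $I_n$. In particular every maximal left ideal does, and $R$ is not primitive.

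For $b\in J_n$ we have $b=(by_n)x_n-b(x_ny_n)$, and for $j>n$ we have $J_j=J_jx_n$. Hence
\[
I_n=I_nx_n+I_nx_ny_n,\qquad\text{with }x_n,\ x_ny_n\in I_n.
\]
So $I_n$ is idempotent and is finitely generated as a left ideal. Also $I_{n+1}=I_nx_{n+1}+I_nx_{n+1}y_{n+1}$ is a quotient of $I_n\oplus I_n$. Every nonzero ideal $I$ contains some $I_n$, and then $II_n=I_n$. Therefore $R$ is sequentially primitive, and $\MM_{2^\infty}(R)$ is primitive by Proposition \ref{typeD}.
\end{example}

\begin{remark}
No two of the four tests are equivalent. A field passes (A), (C) and (D), but not (B). The ring $\Z$ passes only (C). The ring of Example \ref{weyl} passes (D) but not (A).

Since $L_R(E)^{\rm op}\cong L_{R^{\rm op}}(E)$, Theorem \ref{primitive} also holds for right primitivity. The left-right symmetry found in \cite{APS} persists for commutative $R$. It fails in general, as it already fails for $R$ itself \cite{B}.
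\end{remark}

\section{The primitive spectrum correspondence}

It remains to select the primitive ideals from the list in Theorem \ref{spec}.

\begin{theorem}\label{prim}
Let $E$ be a graph and $R$ a unital ring. The primitive ideals of $L_R(E)$ are the following, each one occurring exactly once.
\begin{enumerate}[{\rm (i)}]
\item $P(M,\PP)$, for $M\in\cM_\tau(E)$ and $\PP$ a primitive ideal of $R[x,x^{-1}]$.
\item $P(u,\p)$, for $u\in\BV(E)$ and $\p$ a primitive ideal of $R$.
\item $P(M,\p)$, for $M\in\cM_\gamma(E)$ such that $E_M$ satisfies {\rm (CSP)}, and $\p\in\Spec(R)$ such that $R/\p$ is
\begin{itemize}
\item primitive, if $E_M$ is of type {\rm (A)};
\item $\kappa(E_M)$-primitive, if $E_M$ is of type {\rm (C)};
\item sequentially primitive, if $E_M$ is of type {\rm (D)}.
\end{itemize}
\end{enumerate}
If $R$ is commutative, these conditions say that $\PP$ and $\p$ are maximal, except in type {\rm (C)}. There the condition is that the field of fractions of $R/\p$ is generated by at most $\kappa(E_M)$ elements as an $R$-module.
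\end{theorem}
\begin{proof}
Primitive ideals are prime, so they appear in Theorem \ref{spec}. Lemma \ref{corner} gives (i). The quotient by $P(\xi,\p)$ is $L_{R/\p}(E_\xi)$, and $E_u$ is of type (A). So (ii) and (iii) follow from Theorem \ref{primitive} and Propositions \ref{typeC} and \ref{typeD}. The last statement follows from Corollary \ref{commutative}.
\end{proof}

\begin{examples}\label{examples}
The prime ideals of $L_R(1,2)$ are the ideals $\p L_R(1,2)$ with $\p\in\Spec(R)$. If $R$ is commutative and countable, all of them are primitive. In particular $L_\Z(1,2)$ is a primitive ring, although $\Z$ is not a Goldman domain. On the other hand, $L_\Z(E)$ is not primitive for any acyclic graph $E$.

For a field $K$, the dimension of $K(t)$ over $K$ is $\max(|K|,\aleph_0)$. Let $E$ have one vertex and $\lambda\ge2$ loops. Then $L_{K[t]}(E)$ is primitive if and only if $|K|\le\max(\lambda,\aleph_0)$, and the same holds for $L_{K[t,t^{-1}]}(E)$.
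\end{examples}

The construction in Proposition \ref{typeC} also works for the Kumjian--Pask algebras of \cite{N}, whose notation we adopt in the next result. Let $\Lambda$ be a row-finite, strongly aperiodic higher-rank graph with no sources and with finitely many vertices, and let $R$ be commutative. By \cite[Proposition 3.1]{N}, the prime ideals $P_{T,\p}$ of $\KP_R(\Lambda)$ are indexed by the maximal tails $T$ and the primes $\p$ of $R$, and the quotient by $P_{T,\p}$ is $\KP_{R/\p}(\Lambda_T)$.

\begin{corollary}\label{kp}
The ideal $P_{T,\p}$ is primitive if and only if the field of fractions of $R/\p$ is a countably generated $R$-module.
\end{corollary}
\begin{proof}
Passing to the quotient, we may assume that $R$ is a domain with field of fractions $Q$, that $\Lambda$ is aperiodic, and that some vertex $v$ satisfies $w\Lambda v\neq\emptyset$ for all $w$. A faithful simple module is a $Q$-vector space and is countably generated over $R$. This proves necessity.

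Conversely, let $\lambda_1,\lambda_2,\dots$ generate $Q$. An aperiodic infinite path at $v$ passes twice through some vertex, and its two tails there are different. So $v\Lambda$ contains two distinct paths of the same degree. Extend them to $c,d\in v\Lambda v$. The cylinders $Z(c^id)\subseteq\Lambda^\infty$, $i\ge0$, are then pairwise disjoint. Fix $q\in Z(d)$ and define $f:\Lambda^\infty\to Q$ by
\[
f(c^{i_1}d\cdots c^{i_k}d\,q)=\lambda_{i_1}\cdots\lambda_{i_k}\qquad(k\ge0,\ i_1,\dots,i_k\ge1),
\]
and by $f=0$ elsewhere. The algebra acts on $Q^{\Lambda^\infty}$ by prefixing and deleting paths as in \eqref{action}, and $s_{(c^id)^*}f=\lambda_if$ for $i\ge 1$. By the Cuntz--Krieger uniqueness theorem \cite[Theorem 4.7]{ACHR}, a nonzero ideal $J$ contains $ap_w$ for some vertex $w$ and some $0\ne a\in R$. Hence it contains $ap_v$. Writing $a^{-1}=\sum b_i\lambda_i$ with $b_i\in R$, we get $f=\sum ab_is_{(c^id)^*}f\in Jf$. Now apply Lemma \ref{criterion}.
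\end{proof}

\section{Primitive ideals and induction from isotropy}

Let $k$ be a nonzero commutative unital ring, and let $k\mathcal G$ be the Steinberg algebra of an ample groupoid $\mathcal G$ \cite{S1}. For a unit $u$, let $\mathcal G_u$ be the set of arrows with source $u$, and let $\mathcal G_u^u$ be the isotropy group. A $k\mathcal G_u^u$-module $V$ induces the $k\mathcal G$-module $\Ind_uV=k\mathcal G_u\otimes_{k\mathcal G_u^u}V$. Exel's Effros--Hahn conjecture, as stated in \cite{S2}, asserts that every primitive ideal of $k\mathcal G$ equals $\Ann(\Ind_uV)$ for some unit $u$ and some simple module $V$.

Let $\cO$ be the Cuntz groupoid, that is, the groupoid of the graph with one vertex and two loops. It is second countable, Hausdorff, minimal and amenable, and its isotropy groups are trivial or infinite cyclic \cite{Re}. We have $k\cO\cong L_k(1,2)$ by \cite{CS}. Hence, for a discrete group $G$,
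\[
k(\cO\times G)\cong kG\otimes_kL_k(1,2)=L_{kG}(1,2).
\]

\begin{lemma}\label{induced}
Let $P=\Ann(\Ind_uV)$, where $u$ is a unit of $\cO\times G$ and $V$ is simple. Then $P\cap kG$ is the annihilator in $kG$ of a simple $kG[x,x^{-1}]$-module.
\end{lemma}
\begin{proof}
The isotropy group at $u$ is $G$ or $\Z\times G$. So $V$ is a simple $kG[x,x^{-1}]$-module, where we let $x$ act as $1$ in the first case. For each point in the orbit of $u$, choose an arrow $\eta\in\cO\times\{1\}$ from $u$ to it. Then $\Ind_uV=\bigoplus_\eta\eta\otimes V$, and $g(\eta\otimes y)=\eta\otimes gy$ for $g\in G$. Thus $\Ind_uV$ and $V$ have the same annihilator in $kG$.
\end{proof}

Together with Examples \ref{examples}, this already gives counterexamples. To cover all coefficient rings we need a noncommutative one.

\begin{lemma}\label{golod}
Over every field $K$ there is a unital algebra $B$, generated by two elements, such that $L_B(1,2)$ is primitive and $B$ has a nonzero ideal $\n$ with $\n[x,x^{-1}]$ nil.
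\end{lemma}
\begin{proof}
Let $K'$ be an uncountable extension field of $K$. By Golod's theorem \cite{G}, there is a $K'$-algebra $\n'$, generated by two elements $a_1,a_2$, which is nil but not nilpotent. An argument of Amitsur shows that $\n'[x,x^{-1}]$ is nil. Namely, given $g$ in this ring, some exponent $n$ satisfies $g(\lambda)^n=0$ for infinitely many nonzero $\lambda\in K'$, and so $g^n=0$.

Let $\n_0\subseteq\n'$ be the $K$-subalgebra generated by $a_1,a_2$, and let $B_0=K\oplus\n_0$ be its unitization. There are nonzero words of every length in $a_1,a_2$. Hence the element $z=a_1y_1+a_2y_2$ of $B_0\langle y_1,y_2\rangle$ is not nilpotent. As $z$ is homogeneous of degree one, $1-z$ has no left inverse. So there is a simple $B_0\langle y_1,y_2\rangle$-module $V$ with an element $m=zm\neq0$. In particular $\n_0V\ne0$.

Put $B=B_0/\Ann_{B_0}(V)$, and let $\n\ne0$ be the image of $\n_0$. For every nonzero ideal $I$ of $B$, the set $IV$ is a nonzero submodule, and so it contains $m$. Taking for $\Phi$ the words in $y_1,y_2$, we see that $B$ is $\aleph_0$-primitive. By Proposition \ref{typeC}, $L_B(1,2)$ is primitive.
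\end{proof}

\begin{theorem}\label{exel}
Exel's Effros--Hahn conjecture fails in each of the following cases.
\begin{enumerate}[{\rm (i)}]
\item The groupoid $\cO$, over $\Z$.
\item The groupoid $\cO\times\Z$, over every countable field.
\item The groupoid $\cO\times G$, over every nonzero commutative unital ring $k$. Here $G$ is a certain finitely generated amenable group, independent of $k$.
\end{enumerate}
All three groupoids are second countable, Hausdorff, minimal and amenable.
\end{theorem}
\begin{proof}
(i) and (ii). By Examples \ref{examples}, the zero ideal is primitive in $L_\Z(1,2)$, and also in $L_{K[t,t^{-1}]}(1,2)$ when $K$ is a countable field. By the Nullstellensatz, simple $\Z[x^{\pm1}]$-modules are finite, and simple $K[t^{\pm1},x^{\pm1}]$-modules are finite dimensional. So they are not faithful over $\Z$ and over $K[t^{\pm 1}]$, respectively. Now apply Lemma \ref{induced}.

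(iii). We use a group of the kind studied by McLain and P.~Hall. Consider the row- and column-finite $\Z\times\Z$ matrices over the free ring $\Z\langle a_1,a_2\rangle$. Let $\eps_{ij}$ be the matrix units, and let $t$ be the permutation matrix of $i\mapsto i+1$. Let $G$ be the group generated by $t$ and by the three matrices $1+a\eps_{01}$ with $a\in\{1,a_1,a_2\}$. The matrices $1+a\eps_{i,i+1}$ generate a normal subgroup with cyclic quotient. This subgroup is locally nilpotent, since finitely many of its elements lie in a unitriangular group of finite size. Hence $G$ is amenable, and so is $\cO\times G$.

Given $k$, let $K$ be the quotient of $k$ by a maximal ideal, and take $B$ and $\n$ from Lemma \ref{golod}. Sending $a_1,a_2$ to the generators of $B$ gives a homomorphism from $kG$ onto a ring $C$ of matrices over $B$. This ring contains the elements $t^i(a\eps_{01})t^j$, and hence all the matrices over $B$ with finitely many nonzero entries. Thus for $\eps=\eps_{00}$ we have $\eps C\eps\cong B$, and every nonzero ideal of $C$ meets this corner nontrivially. Since $B$ is prime, so is $C$. Therefore $L_C(1,2)$ is a prime ring with the primitive corner $L_B(1,2)$, and it is primitive by Lemma \ref{corner}.

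Let $P$ be the kernel of $L_{kG}(1,2)\to L_C(1,2)$. It is a primitive ideal, and $P\cap kG$ is the kernel of $kG\to C$. Suppose that $P$ is the annihilator of a module induced from a simple one. By Lemma \ref{induced}, there is a simple $C[x,x^{-1}]$-module $V$ which is faithful over $C$. Then $\eps V$ is a simple $B[x,x^{-1}]$-module which is faithful over $B$. But the nil ideal $\n[x,x^{-1}]$ annihilates every simple module, and $\n\ne0$. This contradiction completes the proof.
\end{proof}

\end{document}
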